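\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\mme}{MME}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Maximal entropy measures and robust transitivity]{Arbitrary sets of maximal entropy measures for robustly transitive diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a robustly transitive diffeomorphism may have uncountably many ergodic measures of maximal entropy, and that it may have none. The first occurs for real-analytic maps in every dimension at least four, the second for $C^r$ maps, $r<\infty$, in every dimension at least five. More generally, the set of measures of maximal entropy of any diffeomorphism of positive entropy isotopic to the identity is realized by a robustly mixing partially hyperbolic diffeomorphism, which can be taken with a robustly minimal strong foliation.
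\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a homeomorphism of a compact metric space. By the variational principle, its topological entropy $\htop(f)$ is the least upper bound of the entropies $h_\mu(f)$ of its invariant probabilities. We write $\mme(f)$ for the set of probabilities that attain this bound, the measures of maximal entropy. The two basic questions about this set are whether it is non-empty and whether it contains only finitely many ergodic measures.

For a transitive Anosov diffeomorphism, $\mme(f)$ is a single point. For general diffeomorphisms it is non-empty in class $C^\infty$ \cite{Newhouse}, and it can be empty in every finite class of differentiability \cite{Misiurewicz,Buzzi}. A transitive $C^\infty$ surface diffeomorphism of positive entropy has exactly one maximal measure \cite{BCS}.

A diffeomorphism is \emph{robustly transitive} if all diffeomorphisms in some $C^1$-neighbourhood of it are transitive. Robust mixing and robust minimality of a strong foliation are defined in the same way. Robustly transitive diffeomorphisms are the natural generalization of transitive Anosov diffeomorphisms, and the classical examples of Shub and of Ma\~n\'e have a unique maximal measure \cite{NY,BFSV}. Buzzi and Fisher asked whether this is always so \cite[Question 1.3]{BF}. Rodriguez Hertz, Rodriguez Hertz, Tahzibi and Ures \cite{RHRHTU} found robustly mixing diffeomorphisms with more than one ergodic maximal measure, but the number of these measures is finite. Later results also give finite bounds for various partially hyperbolic systems \cite{BFT,RT,DQ}. In particular, Tahzibi and Cubas \cite{TC} show that a $C^2$ partially hyperbolic skew product with circle fibers over a transitive Anosov map has at most two ergodic maximal measures when its strong unstable foliation is minimal. What remains of the question is thus the following.

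\begin{center}
\emph{Does a robustly transitive diffeomorphism have a measure of maximal entropy?\\ Does it have only finitely many ergodic ones?}
\end{center}

We answer both questions in the negative. To our knowledge, no robustly transitive example violating either property was known.

\begin{definition}
Let $A$ be a hyperbolic automorphism of $\T^m$ and $P$ a closed connected Riemannian manifold. A \emph{partially hyperbolic skew product} over $A$ is a diffeomorphism $F(z,p)=(Az,f_z(p))$ of $\T^m\times P$ such that, for all $z$ and $p$,
$$\|A|E^s_A\|\cdot\|Df_z(p)^{-1}\|<1\quad\text{and}\quad\|A^{-1}|E^u_A\|\cdot\|Df_z(p)\|<1 .$$
\end{definition}

Below, an isotopy of class $C^r$ is a $C^r$ family of diffeomorphisms indexed by $[0,1]$, and $\Leb$ is the Haar probability of $\T^m$.

\begin{theorem}\label{main}
Let $A_0$ be a hyperbolic automorphism of $\T^m$. Let $\varphi$ be a $C^r$ diffeomorphism, $1\le r\le\infty$, of a closed connected manifold $N$, isotopic to the identity. Fix $k\in\{1,2\}$ and $\varepsilon>0$. There are a power $A$ of $A_0$ and a $C^r$ partially hyperbolic skew product $F$ over $A$ on $M=\T^m\times S^k\times N$ such that:
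\begin{itemize}
\item[(1)] $F$ is robustly topologically mixing. If $k=2$, its strong stable foliation is robustly minimal.
\item[(2)] $F$ has a compact invariant set $X$ on which it is topologically conjugate to $A\times\varphi$.
\item[(3)] Every ergodic measure $\mu$ with $\mu(X)=0$ satisfies $h_\mu(F)\le\htop(A)+\varepsilon$. If $N$ is a circle, it satisfies $h_\mu(F)\le \htop(A)$.
\item[(4)] If $\htop(\varphi)>\varepsilon$ then, through the conjugacy in (2),
$$\mme(F)=\{\Leb\times\nu:\ \nu\in\mme(\varphi)\}.$$
\end{itemize}
\end{theorem}

\begin{corollary}\label{many}
For every $n\ge4$ there is a real-analytic robustly mixing diffeomorphism of $\T^n$, partially hyperbolic with two-dimensional center, that has uncountably many ergodic measures of maximal entropy.
\end{corollary}

\begin{corollary}\label{none}
For every $n\geq 5$ and $1\le r<\infty$ there is a $C^r$ robustly mixing diffeomorphism of $\T^{n-2}\times S^2$ with no measure of maximal entropy.
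\end{corollary}

Minimality of a strong foliation does not restore either property. In particular the bound of \cite{TC} has no analogue once the center has dimension three.

\begin{corollary}\label{minimal}
There are partially hyperbolic skew products with robustly minimal strong unstable foliation of each of the following kinds:
\begin{itemize}
\item[(1)] of class $C^\infty$, with three-dimensional center and uncountably many ergodic measures of maximal entropy;
\item[(2)] of any given class $C^r$, $r<\infty$, with four-dimensional center and no measure of maximal entropy;
\item[(3)] of class $C^\infty$, with a unique measure of maximal entropy, which is not weakly mixing.
\end{itemize}
\end{corollary}

The restriction $r<\infty$ is necessary by \cite{Newhouse}. Robustly transitive surface diffeomorphisms are Anosov \cite{Mane}, so both questions have a positive answer in dimension two. We do not settle finiteness in dimension three, nor existence in dimensions three and four. Our examples are robustly transitive, but we make no claim about the maximal measures of their perturbations. So they do not bear on the question of generic finiteness raised in \cite{NY}.

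The proof has to reconcile two demands. Robust transitivity requires strong recurrence in the fibers, while the orbits that leave $X$ and come back must not create entropy. We let $X$ attract on average and repel over a few periodic orbits of the base. This is the mechanism of Kan's example \cite{Kan}, which was made robustly transitive by Cheng, Gan and Shi \cite{CGS}. Transitivity comes from a blender \cite{BD}, given by a covering property of finitely many fiber maps as in \cite{NP}; blenders were first used to obtain minimal strong foliations in \cite{BDU}. All these fiber maps act only over a small neighbourhood of a thin horseshoe of the base. As in \cite{BFSV,BF2}, measures of large entropy give little mass to that neighbourhood. The main point is then a Lyapunov function. It shows that an ergodic measure of large entropy which does not live on $X$ spends almost all of its time far from $X$, in a region where the fiber maps produce no entropy.

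\section{Partial hyperbolicity and holonomies}

\subsection{General definitions}
Let $F$ be a partially hyperbolic skew product over $A$ and let $\pi:M\to\T^m$ be the projection. There is a dominated splitting $TM=E^s\oplus E^c\oplus E^u$ in which $E^c$ is tangent to the fibers of $\pi$. Such a splitting persists under $C^1$-small perturbations, and $E^s$, $E^u$ integrate to the strong stable and strong unstable foliations. A set is \emph{$s$-saturated} if it is a union of strong stable leaves, and \emph{$u$-saturated} if it is a union of strong unstable leaves. The closure of a saturated set is saturated. A foliation is \emph{minimal} if all its leaves are dense. The stable and unstable foliations of $A$ are minimal.

\subsection{Quotient dynamics and holonomy}
We use the following standard consequence of the persistence of smooth normally hyperbolic foliations \cite[Theorems 6.1, 7.1 and 7.2]{HPS}.

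\begin{proposition}\label{hps}
Every diffeomorphism $G$ that is $C^1$-close to $F$ is conjugate to a map $(z,p)\mapsto(Az,g_z(p))$, by a homeomorphism that sends each fiber $\{z\}\times P$ by a $C^1$ diffeomorphism onto a center leaf of $G$. In these coordinates:
\begin{itemize}
\item[(1)] The $C^1$ diffeomorphism $g_z$ depends continuously on $z$, and $g_z\to f_z$ in the $C^1$ topology, uniformly in $z$, as $G\to F$.
\item[(2)] Each strong stable leaf projects homeomorphically onto a stable leaf of $A$. So for $z,z'$ in one stable leaf there is a holonomy $H^s_{z,z'}:P\to P$, such that $(z',H^s_{z,z'}p)$ lies in the strong stable leaf of $(z,p)$.
\item[(3)] For $z,z'$ at bounded distance along their leaf, $H^s_{z,z'}p$ is continuous in $(z,z',p)$, and it converges uniformly to the corresponding holonomy of $F$ as $G\to F$.
\end{itemize}
The same holds for the unstable holonomies $H^u_{z,z'}$.
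\end{proposition}

We always work in these coordinates. By minimality in the base, a non-empty $s$-saturated or $u$-saturated set meets every fiber, provided it is open or closed.

\subsection{Horseshoes in the base}
Let $\Lambda\subset\T^m$ be a compact invariant set on which $A$ is conjugate to the full shift on $\{0,\dots,s\}$. We denote by $z(n)$ the $n$-th symbol of $z\in\Lambda$, so that $(Az)(n)=z(n+1)$, and by $o_i$ the fixed point with all symbols equal to $i$. Put
\begin{align*}
\Lambda^s(z)&=\{z'\in\Lambda: z'(n)=z(n)\text{ for all }n\ge0\},\\
\Lambda^u(z)&=\{z'\in\Lambda: z'(n)=z(n)\text{ for all }n<0\}.
\end{align*}
The forward orbits of the points of $\Lambda^s(z)$ approach that of $z$ uniformly. Hence $\Lambda^s(z)$ lies in a piece of the stable leaf of $z$ of uniformly bounded size. The same is true for $\Lambda^u(z)$ and the unstable leaf.

\begin{definition}
The skew product $F$ is \emph{modelled on} $(f_0,\dots,f_s)$ \emph{over} $\Lambda$ if $f_z=f_{z(0)}$ for every $z\in\Lambda$.
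\end{definition}

In this case the holonomies of $F$ satisfy
\begin{equation}\label{trivial}
H^s_{z,z'}=\mathrm{id}\ \text{ for } z'\in\Lambda^s(z),\qquad H^u_{z,z'}=\mathrm{id}\ \text{ for } z'\in\Lambda^u(z).
\end{equation}
Indeed, the forward (respectively backward) iterates of $(z,p)$ and $(z',p)$ have the same fiber coordinate, so they approach each other at the rate given by $A$.

\section{Measures of maximal entropy}

\subsection{Two entropy inequalities}
Let $q$ be a factor map from a continuous map $T$ onto a continuous map $S$, both on compact metric spaces. Ledrappier and Walters \cite{LW} proved that every invariant probability $\mu$ satisfies
\begin{equation}\label{lw}
h_\mu(T)\le h_{q_*\mu}(S)+\sup_x\htop(T,q^{-1}(x)).
\end{equation}
For a skew product whose fiber maps are $e^K$-Lipschitz on a closed $d$-manifold, the last term is at most $dK$. If the fiber maps are homeomorphisms of the circle, it is zero.

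We also use Ruelle's inequality \cite{Ruelle}, applied to the inverse map. If $\mu$ is an ergodic measure of a $C^1$ diffeomorphism $T$, with Lyapunov exponents $\lambda_i$ repeated according to multiplicity, then
\begin{equation}\label{ruelle}
h_\mu(T)\le\sum_{\lambda_i<0}|\lambda_i| .
\end{equation}
When $DT$ is block triangular, its exponents are those of the diagonal blocks. For the linear map $A$, the right side of \eqref{ruelle} equals $\htop(A)$.

\subsection{Measures of large entropy in the base}

\begin{lemma}\label{thin}
Let $s\ge1$, $L>0$ and $\eta>0$. There are arbitrarily large powers $A$ of $A_0$ with a compact invariant set $\Lambda$, conjugate to the full shift on $s+1$ symbols, and a neighbourhood $U$ of $\Lambda$, such that every $A$-invariant probability $\nu$ with $h_\nu(A)\ge\htop(A)-L$ satisfies $\nu(U)\le\eta$.
\end{lemma}

\begin{proof}
Some power $A_0^{n_0}$ has a horseshoe conjugate to the full shift on two symbols. So for every large $j$ the map $A=A_0^{jn_0}$ has a set $\Lambda$ as in the statement. Let $\mathcal M$ be the set of invariant probabilities with entropy at least $\htop(A)-L$. Entropy is affine, so for $\nu\in\mathcal M$
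$$\htop(A)-L\le \nu(\Lambda)\log(s+1)+(1-\nu(\Lambda))\htop(A).$$
For large $j$ this gives $\nu(\Lambda)\le\eta/2$.

Since $A$ is expansive, entropy is upper semicontinuous and $\mathcal M$ is compact. Let $U_i$ be closed neighbourhoods decreasing to $\Lambda$. If for each $i$ there were $\nu_i\in\mathcal M$ with $\nu_i(U_i)>\eta$, a limit point $\nu\in\mathcal M$ would satisfy $\nu(U_i)\ge\eta$ for all $i$, and so $\nu(\Lambda)\ge\eta$. Hence some $U_i$ has the required property.
\end{proof}

\subsection{Products}
The next lemma is a case of a theorem of Berg \cite{Berg}. We include the argument.

\begin{lemma}\label{product}
For a $C^1$ diffeomorphism $\varphi$, $\mme(A\times\varphi)=\{\Leb\times\nu:\nu\in\mme(\varphi)\}$.
\end{lemma}

\begin{proof}
We have $\htop(A\times\varphi)=\htop(A)+\htop(\varphi)<\infty$, so the products are maximal. Let $\mu$ be maximal. Its entropy is at most the sum of the entropies of its marginals, so these are $\Leb$ and some $\nu\in\mme(\varphi)$.

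Let $\xi$ be a finite generator for $(A,\Leb)$, let $\xi_a^b=\bigvee_{n=a}^bA^{-n}\xi$, and let $\mathcal N$ be the $\sigma$-algebra of the second factor. The Abramov--Rokhlin formula gives
$$H_\mu(\xi\mid\xi_{-\infty}^{-1}\vee\mathcal N)=h_\mu(A\times\varphi)-h_\nu(\varphi)=H_\mu(\xi\mid\xi_{-\infty}^{-1}).$$
Adding shifts of this equality, we find that $\xi_{-n}^n$ and $\mathcal N$ are conditionally independent given $\xi_{-\infty}^{-n-1}$. As $(A,\Leb)$ is a K-system, the last $\sigma$-algebras decrease to the trivial one. Letting $n\to\infty$ shows that the two factors are independent.
\end{proof}

\section{Building robustly mixing skew products}

\subsection{A criterion}
Consider the following conditions on $C^1$ diffeomorphisms $f_0,\dots,f_s$ of $P$.
\begin{itemize}
\item[(a)] In some chart there are open balls $D$ and $D^+$ with $\overline D\subset D^+$, and there is $l\le s$, with these properties. For $i\le l$, the map $f_i^{-1}$ sends $\overline{D^+}$ into $D^+$ and its derivative has norm less than $1$ there. Moreover $\overline D\subset\bigcup_{i\le l}f_i^{-1}(D)$, and $f_0$ has a fixed point in $D$.
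\item[(b)] There are a compact set $E^+$ and an index $j^+$ such that $|\det Df_{j^+}|>1$ on $E^+$ and $P=\inte E^+\cup\bigcup_i f_i^{-1}(D)$.
\item[(c)] There are a compact set $E^-$ and an index $j^-$ such that $|\det Df^{-1}_{j^-}|>1$ on $E^-$ and $P=\inte E^-\cup\bigcup_i f_i(D)$.
\end{itemize}
The sets $E^\pm$ leave room for a nowhere dense set that is invariant under all the $f_i$.

\begin{proposition}\label{criterion}
Let $F$ be a partially hyperbolic skew product modelled over $\Lambda$ on maps satisfying (a), (b) and (c). Then $F$ is robustly topologically mixing. If $E^-=\emptyset$, its strong stable foliation is robustly minimal.
\end{proposition}

\begin{proof}
By compactness, Proposition \ref{hps} and \eqref{trivial}, there are $\delta>0$, $\kappa<1$ and a $C^1$-neighbourhood of $F$ in which every $G$ has the following properties, where $z$ ranges over $\Lambda$.
\begin{itemize}
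\item[(i)] If $z(0)\le l$, then $g_z^{-1}$ is a $\kappa$-contraction of $\overline{D^+}$ into itself. The fixed point $p_*\in\overline{D^+}$ of $g_{o_0}$ lies in $D$. The $\delta$-neighbourhood of $D$ is contained in $D^+$.
\item[(ii)] For every $p\in D$ there is $i\le l$ such that $g_z(B(p,\delta))\subset D$ whenever $z(0)=i$. The same holds, with some $i\le s$, for every $p\notin E^+$.
\item[(iii)] For every $p\notin E^-$ there is $i\le s$ such that $g_z^{-1}(B(p,\delta))\subset D$ whenever $z(0)=i$.
\item[(iv)] The Jacobian of $g_{o_{j^+}}$ exceeds $1$ on $E^+$, and that of $g_{o_{j^-}}^{-1}$ exceeds $1$ on $E^-$.
\item[(v)] The maps $H^s_{z,z'}$, $z'\in\Lambda^s(z)$, and $H^u_{z,z'}$, $z'\in\Lambda^u(z)$, move every point by less than $\delta$.
\end{itemize}
Fix such a $G$. The point $R=(o_0,p_*)$ is a hyperbolic fixed point, expanding in the center direction. Its stable manifold $W^s(R)$ is its strong stable leaf. Let $\mathcal K$ be the closure of $W^s(R)$. This set is invariant and $s$-saturated.

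For $z\in\Lambda^u(o_0)$, the maps $g_{A^{-n}z}^{-1}$, $n\geq1$, are $\kappa$-contractions of $\overline{D^+}$ and converge to $g_{o_0}^{-1}$, uniformly in $z$. Therefore
\begin{equation}\label{Q}
G^{-n}\to R\ \text{ uniformly on }\ Q=\Lambda^u(o_0)\times\overline{D}.
\end{equation}
In particular $Q\subset W^u(R)$.

\medskip
\noindent\textbf{Step 1:} \textit{For $z\in\Lambda$ and $p\in D$ there is $z^*\in\Lambda^u(z)$ with $(z^*,H^u_{z,z^*}p)\in\mathcal K$.}

For $z'\in\Lambda^u(z)$ let $p_n(z')$ be the fiber coordinate of $G^n(z',H^u_{z,z'}p)$. We choose symbols $i_0,i_1,\ldots\le l$ by induction. Let $C_n$ be the set of $z'\in\Lambda^u(z)$ with $z'(j)=i_j$ for $0\le j<n$. Suppose that $p_n(z')\in D$ for some $z'\in C_n$, as is the case for $n=0$ and $z'=z$.

For $z''\in C_n$ we have $A^nz''\in\Lambda^u(A^nz')$, and the points $(A^nz',p_n(z'))$ and $(A^nz'',p_n(z''))$ lie in one strong unstable leaf. By (v), $p_n(C_n)\subset B(p_n(z'),\delta)$. So (ii) provides $i_n\le l$ such that $p_{n+1}(C_{n+1})\subset D$. This completes the induction. The sets $C_n$ intersect in a point $z^*$, and $p_n:=p_n(z^*)\in D$ for all $n\ge1$.

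Let $z^n\in\Lambda$ have the symbols of $z^*$ at times less than $n$, and the symbol $0$ at all other times. Then $A^nz^n\in\Lambda^s(o_0)$. By (i) and (v), $W^s(R)$ contains a point $(A^nz^n,q_n)$ with $q_n\in D^+$. Write its preimages as $(A^jz^n,q_j)$ for $1\le j\le n$. By (i) all the $q_j$ lie in $\overline{D^+}$, and
$$|q_j-p_j|\le\kappa\,|q_{j+1}-p_{j+1}|+\theta_{n-j}\qquad(1\le j<n).$$
Here $\theta_a$ is the largest uniform distance on $\overline{D^+}$ between $g_x^{-1}$ and $g_{x'}^{-1}$, over $x,x'\in\Lambda$ with $x(0)\le l$ that have the same symbols at all times less than $a$. By continuity, $\theta_a\to0$ as $a\to\infty$. Hence
$$|q_1-p_1|\le\kappa^{n-1}\operatorname{diam}D^++\sum_{j=1}^{n-1}\kappa^{j-1}\theta_{n-j},$$
which tends to $0$ as $n\to\infty$. Since $z^n\to z^*$, we get $(Az^*,p_1)\in\mathcal K$. The invariance of $\mathcal K$ gives the claim.

\medskip
\noindent\textbf{Step 2:} \textit{$W^s(R)$ is dense.}

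Suppose that $O=M\setminus\mathcal K$ is not empty. It is open, invariant and $s$-saturated, so it meets the fiber over $o=o_{j^+}$ in a non-empty open set. Put $g=g_o$. The set of points whose forward $g$-orbit stays in $E^+$ is mapped into itself, so by (iv) it has zero volume. Hence the orbit of almost every point is outside $E^+$ infinitely often. Choose such a point $p$ with $(o,p)\in O$.

The set $O$ contains a neighbourhood of $(o,p)$ in its strong unstable leaf. By invariance, for all large $n$,
\begin{equation}\label{inO}
(z,H^u_{o,z}g^np)\in O\quad\text{for every }z\in\Lambda^u(o).
\end{equation}
Fix such an $n$ with $g^np\notin E^+$. By (ii) and (v) we can choose $z\in\Lambda^u(o)$ so that $G(z,H^u_{o,z}g^np)=(Az,q)$ with $q\in D$. By Step 1, the strong unstable leaf of $(Az,q)$ meets $\mathcal K$ over a point of $\Lambda^u(Az)$. The preimage of this point of $\mathcal K$ is one of the points in \eqref{inO}, a contradiction.

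\medskip
\noindent\textbf{Step 3:} \textit{$W^u(R)$ is dense, and $G$ is mixing.}

We first note the following fact.
\begin{equation}\label{back}
\text{If $o\in\Lambda$ and $p\notin E^-$, then $G^{-1}(z,H^s_{o,z}p)\in Q$ for some $z\in\Lambda^s(o)$.}
\end{equation}
To see this, let $z(-1)$ be the symbol given by (iii), put $z(n)=0$ for $n<-1$, and use (v).

Suppose that the complement $O$ of the closure of $W^u(R)$ is not empty. It is open, invariant and $u$-saturated. Apply the argument that led to \eqref{inO} to $G^{-1}$ and the fiber over $o=o_{j^-}$. It gives $p\notin E^-$ such that $(z,H^s_{o,z}p)\in O$ for every $z\in\Lambda^s(o)$. By \eqref{back}, $O$ meets $Q\subset W^u(R)$, a contradiction.

Thus both invariant manifolds of $R$ are dense. Given non-empty open sets $O_1$ and $O_2$, the first contains a disc transverse to $W^s(R)$ and the second meets $W^u(R)$. By the inclination lemma, $G^n(O_1)\cap O_2\ne\emptyset$ for all large $n$.

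\medskip
\noindent\textbf{Step 4:} \textit{If $E^-=\emptyset$, every strong stable leaf is dense.}

Let $Y$ be the closure of a strong stable leaf. For every $n$, the set $G^{n+1}(Y)$ is closed and $s$-saturated, so it meets the fiber over $o_0$. By \eqref{back}, $G^n(Y)$ meets $Q$. Thus $Y$ meets $G^{-n}(Q)$ for every $n$, and \eqref{Q} gives $R\in Y$. Therefore $Y\supset\mathcal K=M$.
\end{proof}

\subsection{The fiber maps}
Let $\varphi$, $N$ and $k$ be as in Theorem \ref{main}, and let $\varphi_t$ be an isotopy with $\varphi_0=\mathrm{id}$ and $\varphi_1=\varphi$. Write $S^k=\R^k\cup\{\infty\}$, give it the round metric, and give $P=S^k\times N$ a product metric. Let $e$ be the first basis vector of $\R^k$. Put
$$I=\{0\}\ \text{ if }k=1,\qquad I=[-1,1]\times\{0\}\ \text{ if }k=2,\qquad Z=I\times N.$$
In both cases $P\setminus Z$ is connected.

Let $B\subset S^k$ consist of $\infty$ and the points at Euclidean distance more than $4$ from $I$. The map $w\mapsto w/3$ multiplies the round metric by the factor $3(1+|w|^2)/(9+|w|^2)$, which is at least $2$ on $B$. Choose a smooth function $\chi:S^k\to[0,1]$ equal to $1$ on $I$ and to $0$ on $B$, and define
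$$f_*(w,y)=\big(w/3,\ \varphi_{\chi(w)}(y)\big).$$

\begin{definition}
A $C^r$ diffeomorphism $f$ of $P$ is \emph{admissible} if it has the form $f(w,y)=(a(w),b_w(y))$ and
$$f(w,y)=(w/3+c\,e,\ \varphi(y))\quad\text{for }w\in I,$$
where $c=0$ if $k=1$, and $c$ is a constant with $|c|\le1/2$ if $k=2$.
\end{definition}

The map $f_*$ is admissible, and every admissible map sends $Z$ into $Z$.

\begin{proposition}\label{fibermaps}
There are admissible maps $f_0,\dots,f_s$ satisfying (a), (b) and (c), with $E^-=\emptyset$ if $k=2$. Each $f_i$ is joined to $f_*$ by a $C^r$ isotopy $f_i^t$ of admissible maps, with $f_i^0=f_*$ and $f_i^1=f_i$.
\end{proposition}

\begin{proof}
Let $\mathcal G$ be the group generated by the flows of the smooth vector fields $(\zeta(w),\zeta'(w,y))$ on $P$ that vanish on $Z$. The values of these fields span the tangent space at each point outside $Z$. So $\mathcal G$ acts transitively on the connected set $P\setminus Z$.

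For $k=2$, let $\tau^c$ be the flow of a vector field on $S^2$ equal to $e$ on $\{|w|\le2\}$, acting on the first factor of $P$. For $k=1$ we only use $\tau^0=\mathrm{id}$. All our maps will be of the form
$$\tau^c\circ f_*\circ g,\qquad g\in\mathcal G,\quad |c|\le 1/2.$$
Such a map is admissible. Multiplying $c$, and the times of the flows that compose $g$, by $t\in[0,1]$ gives the required isotopy.

\medskip
\noindent\textit{Condition (a).} Fix $p_0=(\infty,y_0)$. Use the chart at $p_0$ formed by $w/|w|^2$ and a chart of $N$ centered at $y_0$. Near the origin, $f_*$ reads $(w',y)\mapsto(3w',y)$.

Cutting off constant and linear vector fields by products of bump functions, we see that $\mathcal G$ contains a map equal to $(w',y)\mapsto(w',3y)$ near the origin, and maps equal to any small translation on a fixed neighbourhood of the origin. For small $\rho$ put $D=B(0,\rho)$ and $D^+=B(0,3\rho)$. Choose $v_0=0,v_1,\dots,v_l\in D$ so that the open balls $B(v_i,\rho/3)$ cover $\overline D$. Then there are maps $f_i\in f_*\circ\mathcal G$, $0\le i\le l$, with
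$$f_i^{-1}(q)=q/3+v_i\quad\text{on a neighbourhood of }\overline{D^+}.$$
They satisfy (a).

\medskip
\noindent\textit{Condition (b).} Let $v$ be the last coordinate of $\R^k$. Let $\psi^t\in\mathcal G$ be the flow of a field on $S^k$ equal to $v\,\partial_v$ near $I$. It fixes $Z$ pointwise and has Jacobian $e^t$ there. For large $T$, the map $f_{j^+}=f_*\circ\psi^T$ has Jacobian greater than $1$ on a compact neighbourhood $E^+$ of $Z$.

For $p\notin\inte E^+$ choose $g\in\mathcal G$ with $g(p)=p_0$. Then $f_*\circ g$ maps a neighbourhood of $p$ into $D$. By compactness, finitely many of these maps give (b).

\medskip
\noindent\textit{Condition (c).} If $k=1$, the map $f_{j^-}=f_*\circ\psi^{-T}$ preserves $Z$. For large $T$ its inverse has Jacobian greater than $1$ on a compact neighbourhood $E^-$ of $Z$. If $k=2$, put $E^-=\emptyset$ and $j^-=0$.

Let $p\notin\inte E^-$. We claim that $q=f_*^{-1}(\tau^{-c}p)\notin Z$ for some allowed value of $c$. If $p\notin Z$, take $c=0$. Otherwise $k=2$ and $p=((u,0),y)$ with $|u|\le1$. Take $c=\pm1/2$ with $|u-c|\ge1/2$. The first component of $q$ is then $(3(u-c),0)\notin I$, which proves the claim.

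Choose $g\in\mathcal G$ with $g(p_0)=q$. The image of $D$ under $\tau^c\circ f_*\circ g$ is a neighbourhood of $p$. Finitely many of these maps give (c).
\end{proof}

\subsection{The skew product}\label{skew}
The order of the following choices matters. The constants $K$ and $C$ depend only on the fiber maps, and the base is chosen afterwards.

Let $d=\dim P$. Fix $K>0$ such that all the maps $f_i^t$ and their inverses have derivative of norm at most $e^K$. On $S^k\setminus I$ define
$$V(w)=\log\min\{\dist_{\R^k}(w,I),4\},\qquad V(\infty)=\log4,$$
and put $V=-\infty$ on $I$. The function $e^V$ is comparable to the round distance to $I$. The first component $a$ of each $f_i^t$ is $e^K$-Lipschitz and maps $I$ into $I$. So there is $C>0$, independent of $i$ and $t$, with
\begin{equation}\label{V1}
V(a(w))\le V(w)+C .
\end{equation}
Since $I/3\subset I$, we also have
\begin{equation}\label{V2}
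V(w/3)\le V(w)\ \text{ for all }w,\qquad V(w/3)\le V(w)-\log3\ \text{ for }w\notin B.
\end{equation}
Choose $\eta>0$ so small that $\eta'=(1+C/\log3)\,\eta$ satisfies
\begin{equation}\label{eta}
K\eta'<(1-\eta')\log2,\qquad dK\eta'\le\varepsilon .
\end{equation}
Apply Lemma \ref{thin} with $s$, $L=dK$ and $\eta$. We take the power $A$ so large that $\|A|E^s_A\|$ and $\|A^{-1}|E^u_A\|$ are less than $e^{-K}$. We obtain $\Lambda$ and $U$.

The sets $\{z\in\Lambda:z(0)=i\}$ are compact and pairwise disjoint. Choose smooth functions $\beta_i:\T^m\to[0,1]$, equal to $1$ on these sets, with pairwise disjoint supports contained in $U$. Put $f_z=f_i^{\beta_i(z)}$ on the support of $\beta_i$, and $f_z=f_*$ elsewhere. This defines a $C^r$ partially hyperbolic skew product
$$F(z,w,y)=(Az,f_z(w,y))=\big(Az,\ a_z(w),\ b_{z,w}(y)\big),$$
modelled on $(f_0,\dots,f_s)$ over $\Lambda$.

\section{Support of maximal measures}

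The set $\T^m\times Z$ is forward invariant. On it, $F$ is given by
$$(z,w,y)\mapsto(Az,\ w/3+c(z)e,\ \varphi(y)),$$
where $c$ is continuous. Put $\omega(z)=\sum_{j\ge1}3^{1-j}c(A^{-j}z)$. Then
\begin{equation}\label{X}
X:=\bigcap_{n\ge0}F^n(\T^m\times Z)=\{(z,\omega(z)e,y):z\in\T^m,\ y\in N\},
\end{equation}
and $(z,y)\mapsto(z,\omega(z)e,y)$ conjugates $A\times\varphi$ to $F|X$.

Let $W=\{(z,w,y):z\notin U,\ w\in B\}$. At the points of $W$, the derivative of $a_z$ expands every vector by a factor at least $2$, and $b_{z,w}$ is the identity.

\begin{lemma}\label{far}
Let $\mu$ be an ergodic measure of $F$ with $\mu(X)=0$ and $\pi_*\mu(U)\le\eta$. Then $\mu(W)\ge1-\eta'$.
\end{lemma}

\begin{proof}
The decreasing sets $F^n(\T^m\times Z)$ all have the same measure. So $\mu(\T^m\times Z)=\mu(X)=0$, and $V$, seen as a function on $M$, is finite almost everywhere. By \eqref{V1}, the function $\Delta=V\circ F-V$ is bounded above.

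If $\int\Delta\,d\mu$ were negative or $-\infty$, Birkhoff's theorem would give $V\circ F^n\to-\infty$ almost everywhere. This contradicts Poincar\'e recurrence. Hence, by \eqref{V1} and \eqref{V2},
$$0\le\int\Delta\,d\mu\le C\,\pi_*\mu(U)-\log3\cdot\mu\{z\notin U,\ w\notin B\}.$$
It follows that $\mu(M\setminus W)\le\eta+C\eta/\log3=\eta'$.
\end{proof}

\begin{proposition}\label{gap}
Every ergodic measure $\mu$ of $F$ with $\mu(X)=0$ satisfies $h_\mu(F)\le\htop(A)+\varepsilon$. If $N$ is a circle, then $h_\mu(F)\le\htop(A)$.
\end{proposition}

\begin{proof}
If $h_{\pi_*\mu}(A)<\htop(A)-dK$, then \eqref{lw} gives $h_\mu(F)<\htop(A)$. Otherwise $\pi_*\mu(U)\le\eta$ by the choice of $U$, and $\mu(W)\ge1-\eta'$ by Lemma \ref{far}.

The derivative of $F$ is block triangular, with diagonal blocks $A$, $Da_z$ and $D_yb_{z,w}$. By \eqref{eta}, every exponent of the second block is at least
$$-\int\log\|(Da_z(w))^{-1}\|\,d\mu\ \ge\ (1-\eta')\log2-K\eta'\ >\ 0 .$$
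Every exponent of the third block is at least
$$-\int\log\|(D_yb_{z,w}(y))^{-1}\|\,d\mu\ \ge\ -K\eta'.$$
So \eqref{ruelle} and \eqref{eta} give $h_\mu(F)\le\htop(A)+dK\eta'\le\htop(A)+\varepsilon$.

Suppose now that $N$ is a circle. Let $\mu_1$ be the projection of $\mu$ to the factor $F_1(z,w)=(Az,a_z(w))$. By \eqref{lw}, $h_\mu(F)\le h_{\mu_1}(F_1)$. The only negative exponents of $\mu_1$ are those of $A$, so \eqref{ruelle} gives $h_{\mu_1}(F_1)\le\htop(A)$.
\end{proof}

\begin{remark}
The bound $\htop(A)$ cannot be lowered. For $k=1$ this follows from the twin measure construction of \cite{RHRHTU}. Since $\Leb(U)\le\eta$, we have $\int\log|a_z'(0)|\,d\Leb<0$. So for almost every $z$ the circle over $z$ contains an open arc around $0$ whose iterates shrink to zero length. Let $x(z)$ be the supremum of the endpoints of all such shrinking arcs that start at $0$ in the positive direction. Then $x(z)\ne0$ and $a_z(x(z))=x(Az)$. An ergodic lift of $\Leb$ carried by $\{w=x(z)\}$ gives no mass to $X$ and has entropy at least $\htop(A)$.
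\end{remark}

\section{Proof of Theorem \ref{main}}

Let $F$ be the map of Subsection \ref{skew}. Item (1) follows from Propositions \ref{criterion} and \ref{fibermaps}. Item (2) is \eqref{X}, and item (3) is Proposition \ref{gap}.

Assume that $\htop(\varphi)>\varepsilon$. By (2), (3) and the variational principle,
$$\htop(F)=\htop(A)+\htop(\varphi)>\htop(A)+\varepsilon .$$
Almost every ergodic component of a maximal measure is maximal, so by (3) every maximal measure is carried by $X$. Lemma \ref{product} now gives item (4). \qed

\subsection{Proof of Corollary \ref{many}}
Take $m=n-2$, $k=1$, $N=S^1$ and $\varphi=\mathrm{id}$. Identify both circles with $\R/\Z$, so that $I=\{0\}$. The maps $(z,w)\mapsto a_z(w)-w$ and $(z,w,y)\mapsto b_{z,w}(y)-y$ with values in $\R/\Z$ are null-homotopic, as one sees by shrinking the functions $\beta_i$ to zero. They vanish on $\{w=0\}$. So
$$F(z,w,y)=\big(Az,\ w+\alpha(z,w),\ y+\gamma(z,w,y)\big),$$
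where $\alpha$ and $\gamma$ are smooth real functions vanishing on $\{w=0\}$.

Approximate $\alpha$ and $\gamma$ in the $C^1$ topology by trigonometric polynomials, and subtract from these their restrictions to $\{w=0\}$. We obtain a real-analytic diffeomorphism $F'$ of the same form, as $C^1$-close to $F$ as we wish. It is therefore partially hyperbolic and robustly mixing.

The map $F'$ is obtained from $A$ by two successive extensions by circle homeomorphisms. Applying \eqref{lw} twice gives $\htop(F')=\htop(A)$. For each $y\in S^1$ the measure $\Leb\times\delta_0\times\delta_y$ is invariant and ergodic, and it has entropy $\htop(A)$. \qed

\subsection{Proof of Corollary \ref{none}}
Buzzi \cite[Corollary 1]{Buzzi} proved that every manifold of dimension at least two carries, for each $1\le r<\infty$, a $C^r$ diffeomorphism with finite entropy and no measure of maximal entropy. Let $\varphi$ be such a map of $S^2$. Its entropy is positive, since otherwise every invariant measure would be maximal. If $\nu$ were maximal for $\varphi^2$, then $(\nu+\varphi_*\nu)/2$ would be maximal for $\varphi$. So, replacing $\varphi$ by its square, we may assume that it preserves orientation. It is then isotopic to the identity \cite{Smale}.

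Apply Theorem \ref{main} with $m=n-3$, $k=1$ and $\varepsilon<\htop(\varphi)$. By item (4), $\mme(F)=\emptyset$. \qed

\subsection{Proof of Corollary \ref{minimal}}
We apply Theorem \ref{main} with $k=2$. The map $F^{-1}$ has the same maximal measures as $F$, and its strong unstable foliation is robustly minimal.

For (1), take $N=S^1$ and $\varphi=\mathrm{id}$. By items (2) and (3) of the theorem, $\htop(F)=\htop(A)$. The measures on $X$ that correspond to $\Leb\times\delta_y$, $y\in S^1$, are ergodic and maximal.

For (2), take the diffeomorphism $\varphi$ of $S^2$ used in the proof of Corollary \ref{none}, and $\varepsilon<\htop(\varphi)$.

For (3), let $\phi^t$ be the suspension flow with roof $1$ of a hyperbolic automorphism of $\T^2$. Let $\varphi=\phi^{t_0}$ with $t_0>0$ irrational, and take $\varepsilon<\htop(\varphi)$. If $\nu\in\mme(\varphi)$, the average of $\phi^t_*\nu$ over $t\in[0,t_0]$ is a maximal measure of the flow, so it is the volume. The volume is ergodic for $\varphi$, and therefore $\nu$ is the volume. By item (4), $F$ has a unique maximal measure. This measure has an irrational rotation as a factor, so it is not weakly mixing. \qed

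\begin{thebibliography}{99}

\bibitem{Berg} K. Berg, \emph{Convolution of invariant measures, maximal entropy}, Math. Systems Theory 3 (1969).

\bibitem{BD} C. Bonatti and L. J. D\'iaz, \emph{Persistent nonhyperbolic transitive diffeomorphisms}, Ann. of Math. 143 (1996).

\bibitem{BDU} C. Bonatti, L. J. D\'iaz and R. Ures, \emph{Minimality of strong stable and unstable foliations for partially hyperbolic diffeomorphisms}, J. Inst. Math. Jussieu 1 (2002).

\bibitem{Buzzi} J. Buzzi, \emph{$C^r$ surface diffeomorphisms with no maximal entropy measure}, Ergodic Theory Dynam. Systems 34 (2014); arXiv:1205.4096.

\bibitem{BCS} J. Buzzi, S. Crovisier and O. Sarig, \emph{Measures of maximal entropy for surface diffeomorphisms}, Ann. of Math. 195 (2022).

\bibitem{BF} J. Buzzi and T. Fisher, \emph{Intrinsic ergodicity for certain nonhyperbolic robustly transitive systems}, arXiv:0903.3692.

\bibitem{BF2} J. Buzzi and T. Fisher, \emph{Entropic stability beyond partial hyperbolicity}, J. Mod. Dyn. 7 (2013).

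\bibitem{BFSV} J. Buzzi, T. Fisher, M. Sambarino and C. V\'asquez, \emph{Maximal entropy measures for certain partially hyperbolic, derived from Anosov systems}, Ergodic Theory Dynam. Systems 32 (2012).

\bibitem{BFT} J. Buzzi, T. Fisher and A. Tahzibi, \emph{A dichotomy for measures of maximal entropy near time-one maps of transitive Anosov flows}, Ann. Sci. \'Ec. Norm. Sup\'er. 55 (2022).

\bibitem{CGS} C. Cheng, S. Gan and Y. Shi, \emph{A robustly transitive diffeomorphism of Kan's type}, Discrete Contin. Dyn. Syst. 38 (2018).

\bibitem{DQ} C. Dong and Q. Qiao, \emph{Finiteness of ergodic measures of maximal entropy for certain skew product systems}, arXiv:2610.34209.

\bibitem{HPS} M. Hirsch, C. Pugh and M. Shub, \emph{Invariant manifolds}, Lecture Notes in Math. 583, Springer, 1977.

\bibitem{Kan} I. Kan, \emph{Open sets of diffeomorphisms having two attractors, each with an everywhere dense basin}, Bull. Amer. Math. Soc. 31 (1994).

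\bibitem{LW} F. Ledrappier and P. Walters, \emph{A relativised variational principle for continuous transformations}, J. London Math. Soc. 16 (1977).

\bibitem{Mane} R. Ma\~n\'e, \emph{An ergodic closing lemma}, Ann. of Math. 116 (1982).

\bibitem{Misiurewicz} M. Misiurewicz, \emph{Diffeomorphism without any measure with maximal entropy}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. 21 (1973).

\bibitem{NP} M. Nassiri and E. Pujals, \emph{Robust transitivity in Hamiltonian dynamics}, Ann. Sci. \'Ec. Norm. Sup\'er. 45 (2012).

\bibitem{Newhouse} S. Newhouse, \emph{Continuity properties of entropy}, Ann. of Math. 129 (1989).

\bibitem{NY} S. Newhouse and L.-S. Young, \emph{Dynamics of certain skew products}, in Geometric dynamics, Lecture Notes in Math. 1007, Springer, 1983.

\bibitem{RT} J. E. Rocha and A. Tahzibi, \emph{On the number of ergodic measures of maximal entropy for partially hyperbolic diffeomorphisms with compact center leaves}, Math. Z. 301 (2022).

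\bibitem{RHRHTU} F. Rodriguez Hertz, M. A. Rodriguez Hertz, A. Tahzibi and R. Ures, \emph{Maximizing measures for partially hyperbolic systems with compact center leaves}, Ergodic Theory Dynam. Systems 32 (2012).

\bibitem{Ruelle} D. Ruelle, \emph{An inequality for the entropy of differentiable maps}, Bol. Soc. Brasil. Mat. 9 (1978).

\bibitem{Smale} S. Smale, \emph{Diffeomorphisms of the 2-sphere}, Proc. Amer. Math. Soc. 10 (1959).

\bibitem{TC} A. Tahzibi and R. Cubas, \emph{Maximal entropy measures for non-accessible topological skew products}, arXiv preprint, 2024.

\end{thebibliography}

\end{document}
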